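# A short proof of Ahlman's classification of ≥k‑homogeneous graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahlman classified the countably infinite graphs in which every sufficiently large finite partial isomorphism extends to an automorphism. We give a short, self-contained proof. It replaces the three separate case analyses of the original by one argument, based on a pair of vertices with almost complementary neighbourhoods, and it does not use Ramsey's theorem. The structural part needs $k$-homogeneity for only one value of $k$.

## 1. Introduction

Graphs are simple. We write $N(v)$ for the neighbourhood of $v$ and $M^c$ for the complement of $M$. A *partial isomorphism* of $M$ is an isomorphism between finite induced subgraphs, and its *size* is the size of its domain. The graph $M$ is

- *$k$-homogeneous* if every partial isomorphism of size exactly $k$ extends to an automorphism;
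- *${\geq}k$-homogeneous* if it is $n$-homogeneous for all $n\ge k$;
- *homogeneous* if it is $n$-homogeneous for all $n$.

These properties are invariant under complementation.

For $t\geq1$, let $G_t$ be the graph on $\mathbb Z\times\{1,\dots,t\}$ in which two vertices are adjacent when their first coordinates differ. Call $\{n\}\times\{1,\dots,t\}$ its *$n$-th block*. The following graphs will be called *exceptional*.

- $G_t\sqcup H$, where $t\ge1$ and $H$ is a finite graph with at least one vertex.
- $H_{t,1}=G_t\sqcup G_t$, where $t\ge2$.
- $H_{t,2}$, where $t\ge1$. It is obtained from $G_t\sqcup G_t$ by adding, for each $n$, all edges between the $n$-th blocks of the two copies.

**Theorem 1** (Ahlman [1, Theorem 1.1]). *A countably infinite graph $M$ is ${\geq}k$-homogeneous for some $k\geq1$ if and only if exactly one of the following holds.*

(i) *$M$ is homogeneous.*

(ii) *$M$ is not $1$-homogeneous, and $M$ or $M^c$ is isomorphic to $G_t\sqcup H$ for some $t$ and some finite homogeneous graph $H$.*

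(iii) *$M$ is $1$-homogeneous but not $2$-homogeneous, and $M$ or $M^c$ is isomorphic to $H_{t,1}$ or $H_{t,2}$ for some $t$.*

**Previous work.** The finite homogeneous graphs were classified by Gardiner [2] and by Gol'fand and Klin [3], and the countably infinite ones by Lachlan and Woodrow [4]. Their results make the list in Theorem 1 explicit, but we do not use them.

The only previous proof of Theorem 1 that I know is Ahlman's. It treats separately the graphs that are not $1$-homogeneous, those that are $1$- but not $2$-homogeneous, and those that are both $1$- and $2$-homogeneous. Each case starts from Ramsey's theorem and studies how vertices attach to infinite cliques. The second case also determines how up to four orbits on pairs of distinct vertices interact. The arXiv version has twenty-five lemmas in all.

**What is new.** We prove Theorem 1 from one three-line lemma, five short steps and a direct check of the examples. No outside result is needed. The five steps prove the following statement, whose hypothesis is weaker than the one in [1].

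**Theorem 2.** *Let $M$ be a countably infinite graph that is $k$-homogeneous but not $j$-homogeneous, where $1\le j<k$. Then $M$ or $M^c$ is isomorphic to an exceptional graph.*

The new idea is to compare neighbourhoods modulo finite sets. A failure of $j$-homogeneity produces two vertices with almost complementary neighbourhoods. This forces $M$ or $M^c$ to be a disjoint union of two cliques, up to finitely many errors at each vertex. The errors then determine the blocks.

Three elementary devices are shared with [1]: padding a partial isomorphism with fixed points, considering a smallest partial isomorphism that does not extend, and recognising the two parts of an example from a clique.

## 2. Proof of Theorem 2

Let $V$ be the vertex set of $M$. Two vertices *agree on* a vertex $x$ if both or neither are adjacent to $x$. Call two vertices

- *close* if they agree on all but finitely many vertices;
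- *opposite* if they agree on only finitely many vertices.

Closeness is an equivalence relation. Since $V$ is infinite, close vertices are not opposite. If $a$ and $b$ are opposite, then the vertices opposite to $a$ are exactly those close to $b$. Both relations are preserved by automorphisms and are unchanged on passing to $M^c$.

**Padding Lemma.** *Let $X\subseteq V$ with $|X|<k$. Suppose that $u,v\notin X$ agree on every vertex of $X$ and are not opposite. Then some automorphism fixes $X$ pointwise and sends $u$ to $v$.*

*Proof.* As $u,v$ agree on infinitely many vertices, we can enlarge $X$ to a set $Y\subseteq V\setminus\{u,v\}$ of size $k-1$ on which they agree. The identity on $Y$, together with $u\mapsto v$, is a partial isomorphism of size $k$, so it extends. ∎

Since $k\ge2$, the lemma is available for $|X|\le1$. After Step 1 we use only this case.

### Step 1. There is a pair of opposite vertices.

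Take a smallest partial isomorphism $f$ that does not extend to an automorphism. Its size is between $1$ and $j$. Write its domain as $X\cup\{a\}$ with $a\notin X$. By minimality, $f|_X$ extends to an automorphism $g$. The partial isomorphism $g^{-1}f$ fixes $X$ pointwise and does not extend. By the lemma, $a$ and $b=g^{-1}f(a)$ are opposite.

Fix this pair $a,b$, and let $A$ and $B$ be their closeness classes.

### Step 2. $V=A\cup B$.

Let $C=V\setminus(A\cup B)$, and suppose that $c\in C$. Then $c$ is opposite to neither $a$ nor $b$. Write $e(x,y)=1$ if $x,y$ are adjacent, and $e(x,y)=0$ otherwise.

If $e(a,c)=e(a,b)$, the lemma gives an automorphism fixing $a$ and sending $b$ to $c$. This would make $c$ opposite to $a$. Hence $e(a,c)\ne e(a,b)$, and symmetrically $e(b,c)\ne e(a,b)$. Thus $a$ and $b$ agree on every $c\in C$, so $C$ is finite.

One of $A,B$ is therefore infinite, say $A$. By the lemma, some automorphism sends $a$ to $c$, so the closeness class of $c$ is infinite too. But this class lies in $C$, a contradiction.

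Call $A$ and $B$ the *sides*, and let $S(u)$ be the side containing $u$. Automorphisms permute the sides. By the lemma, **each side lies in a single orbit** of $\operatorname{Aut}(M)$.

We may assume that $A$ is infinite. Replacing $M$ by $M^c$ if necessary, we may also assume that $a$ has infinitely many neighbours in $A$.

### Step 3. For every vertex $u$, the symmetric difference $D(u)=N(u)\mathbin{\triangle}S(u)$ is finite.

Let $P,Q$ be sides, possibly equal. We claim:

> $(*)$ If some vertex of $P$ has infinitely many neighbours in $Q$, then every $z\in Q$ is adjacent to all but finitely many vertices of $P$.

Fix $z\in Q$. By the lemma, the stabiliser of $z$ has at most three orbits on $Q$: the vertex $z$, its neighbours, and the rest. Hence the finite numbers $|N(y)\setminus N(z)|$, for $y\in Q$, have a maximum $d$.

Any $d+1$ vertices of $P$ have a common neighbour $y\in Q$, because they are all close to a vertex with infinitely many neighbours in $Q$. They lie in $N(y)$, so at least one of them lies in $N(z)$. Thus $|P\setminus N(z)|\le d$, proving $(*)$.

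By $(*)$ with $P=Q=A$, the vertex $a$ is adjacent to all but finitely many vertices of $A$. Its opposite $b$ therefore has only finitely many neighbours in the infinite set $A$. So the conclusion of $(*)$ fails for $P=A$, $Q=B$, and hence $a$ has only finitely many neighbours in $B$.

Thus $N(a)\mathbin\triangle A$ is finite. So is $N(b)\mathbin\triangle B$, since $b$ is opposite to $a$. Every vertex is close to $a$ or $b$, and Step 3 follows.

Write $u\equiv v$ if $v\in D(u)$. Explicitly, $u\equiv v$ means that

$$u,v \text{ are on the same side and non-adjacent, or on different sides and adjacent.}\tag{1}$$

This relation is reflexive, symmetric and preserved by automorphisms.

### Step 4. If $u\equiv w\equiv v$ and $S(v)$ is infinite, then $u\equiv v$.

The set $F=\bigcup_{x\in D(u)}D(x)$ is finite, contains $v$ and $D(u)$, and is invariant under the stabiliser of $u$. Choose $v'\in S(v)\setminus F$, so that $u\not\equiv v'$. If also $u\not\equiv v$, then $v$ and $v'$ are distinct from $u$ and agree on $u$, by (1). They are close, so the lemma gives an automorphism fixing $u$ and sending $v\in F$ to $v'\notin F$. This is a contradiction.

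### Step 5. $M$ is exceptional.

*Suppose that $B$ is finite.* Then every automorphism preserves each side. By Step 3 the vertices of $B$ have finite degree, so some vertex of $A$ has no neighbour in $B$. Since $A$ is an orbit, there are no edges between $A$ and $B$.

By Steps 3 and 4, $\equiv$ is an equivalence relation on $A$ with finite classes. These have a common size $t$, again because $A$ is an orbit. By (1), $M\cong G_t\sqcup M[B]$.

*Suppose that $B$ is infinite.* By Steps 3 and 4, $\equiv$ is an equivalence relation on $V$ with finite classes. Each side meets infinitely many classes, so by (1) it contains a clique of size $k$. By $k$-homogeneity, some automorphism takes such a clique in $A$ to one in $B$. Hence $M$ is vertex-transitive, and the numbers

$$t=|D(u)\cap S(u)|\geq1,\qquad s=|D(u)\setminus S(u)|$$

do not depend on $u$.

If $s=0$, every class has size $t$ and lies within one side, so (1) gives $M\cong G_t\sqcup G_t$. Here $t\ge2$, because the disjoint union of two countably infinite cliques is homogeneous. Thus $M\cong H_{t,1}$.

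If $s>0$, every class meets both sides, and so has exactly $t$ vertices in each. Indexing the classes by $\mathbb Z$, we see from (1) that $M\cong H_{t,2}$. ∎

## 3. Proof of Theorem 1

Conditions (i)–(iii) are mutually exclusive, and a homogeneous graph is ${\geq}1$-homogeneous. We first check the other listed graphs, and then show that the list is complete. Throughout, we may work up to complementation.

### The listed graphs have the stated properties

Let $M$ be exceptional, with $H$ homogeneous if $M=G_t\sqcup H$. Call the two parts from which $M$ was built its *sides*. They are its closeness classes, so automorphisms permute them. In $H_{t,1}$ and $H_{t,2}$, exchanging the two copies of $G_t$ is an automorphism, which we call the *swap*.

**(a)** *Every partial isomorphism $f$ that keeps each vertex on its own side extends to an automorphism.*

A partial isomorphism of $G_t$ preserves equality and inequality of first coordinates. It therefore induces a finite partial injection of $\mathbb Z$. Extend this injection to a permutation $\pi$, and then extend the given map by a bijection from block $n$ to block $\pi(n)$ for each $n$. The result is an automorphism, so $G_t$ is homogeneous. (In particular, $H$ cannot be empty in (ii).)

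For $G_t\sqcup H$ and $H_{t,1}$, we can now extend $f$ on each side separately. In $H_{t,2}$, two vertices have the same first coordinate exactly when they satisfy (1). So $f$ induces a single partial injection of $\mathbb Z$, and we extend $f$ using the same $\pi$ on both sides. This proves (a).

**(b)** *$M$ is ${\geq}2tm$-homogeneous, where $m=|H|+3$ if $M=G_t\sqcup H$, and $m=3$ otherwise.*

Adjacent vertices on one side have no common neighbour on the other. Hence every clique $K$ of size $m$ lies within one side, and by the choice of $m$ this side is a copy of $G_t$. Vertices on that side have at least $m-1\geq2$ neighbours in $K$. Vertices on the other side have at most one.

Let $f$ be a partial isomorphism of size at least $2tm$. Some side contains at least $tm$ vertices of its domain. This side must be a copy of $G_t$, and these vertices meet at least $m$ blocks. So the domain contains a clique $K$ of size $m$.

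After composing $f$ with the swap if necessary, $K$ and $f(K)$ lie on the same side. (In $G_t\sqcup H$ this is automatic.) Counting neighbours in $K$ and in $f(K)$ shows that $f$ keeps each vertex on its own side. Now (a) applies, proving (b).

**(c)** *The graph $G_t\sqcup H$ is not $1$-homogeneous. The graphs $H_{t,1}$ and $H_{t,2}$ are $1$-homogeneous but not $2$-homogeneous.*

The graph $G_t\sqcup H$ has vertices of both finite and infinite degree. The other two graphs are vertex-transitive, by (a) and the swap. In $H_{t,1}$, where $t\ge2$, there are non-edges both within a side and between the sides. In $H_{t,2}$ there are edges of both kinds. Since automorphisms permute the sides, neither graph is $2$-homogeneous.

### The list is complete

Let $M$ be ${\geq}k$-homogeneous but not homogeneous. Then $M$ is not $j$-homogeneous for some $1\le j<k$. By Theorem 2, we may assume that $M$ is exceptional.

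If $M=G_t\sqcup H$, take any partial isomorphism of $H$ and add to it the identity on $k$ vertices of $G_t$. The resulting map extends to an automorphism of $M$. This automorphism preserves $H$, which consists of the vertices of finite degree. So $H$ is homogeneous.

By (c), $M$ now satisfies (ii) or (iii). ∎

**Remark.** Countability was used only to index the blocks by $\mathbb Z$. Both theorems hold for graphs of any infinite cardinality $\kappa$, with the same proof, if $\mathbb Z$ is replaced by a set of size $\kappa$. When both sides are infinite, the automorphism found in Step 5 shows that they have the same cardinality.
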